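# Equations for the jumping lines of bundles coming from a double plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the direct image of a line bundle on a double cover of $\mathbb P^2$ branched along a curve of degree $2r$. Vallès proved that a line on which the two summands of $E$ differ in degree by more than $r$ is $r$-tangent to the branch curve. We determine the scheme of these lines completely, for every $r$, every branch curve and every line bundle. Locally it is cut out by the maximal minors of a Hankel matrix, which depends on the line bundle only through one integer. At an ordinary $r$-tangent, its ideal is generated by explicit monomials in the equations of the branches of the dual curve. The monomial formula extends to covers of any degree. For smooth quartics we obtain the multiplicity of every jumping line of every direct image with odd first Chern class.

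## 1. Introduction

We work over $\mathbb C$. Let $f$ be a nonzero ternary form of degree $2r\ge2$ and let $B=\{f=0\}$. Let $\pi:X\to\mathbb P^2$ be the double cover $y^2=f$, so that $\pi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-r)$. Unless stated otherwise, $B$ may be singular, reducible or non-reduced.

Let $L$ be a line bundle on $X$ and put $E=\pi_*L$. If $E|_l=\mathcal O(e_1)\oplus\mathcal O(e_2)$ on a line $l$, set $\operatorname{gap}(l)=|e_1-e_2|$. The line $l$ is *$r$-tangent* if $f|_l=h^2$ with $h\neq0$. It is an *ordinary* $r$-tangent if moreover $h$ has $r$ distinct zeros.

### Previous results

Schwarzenberger [S, Props. 8 and 10] related jumping lines to tangents of $B$ for $r=1,2$. Ottaviani [O, Prop. 6] proved, for smooth $B$, that a line with $\operatorname{gap}(l)>r$ is tangent to $B$. The strongest general result I know is the following.

> **Theorem (Vallès [V, Théorème 3.2 and Remarque 3.3]).** If $B$ is irreducible and $\operatorname{gap}(l)>r$, then $l$ is $r$-tangent.

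For $r=2$, Vallès also studied the jumping orders of the 28 bitangents for a particular sequence of bundles $E_n$ [V, Théorème 4.4]. Later work of Ferrand [F] and Shirane [Sh] develops the correspondence between $L$ and $E$, and [Sh] reproves Schwarzenberger's result for $r=1$. I know of no general description of the scheme structure of the jumping loci for $r\ge2$.

### New results

The preimage of an $r$-tangent $l$ has two components $y=\pm h$, each isomorphic to $l$. Name them $R,R'$ so that $b=\deg L|_R\le a=\deg L|_{R'}$, and put
$$m(l)=a-b.$$
The first step is elementary. It turns Vallès's implication into an equivalence and removes the hypothesis on $B$.

**Theorem A.** *We have $\operatorname{gap}(l)>r$ if and only if $l$ is $r$-tangent and $m(l)>2r$. For every $r$-tangent with $m(l)\ge r-1$,*
$$E|_l=\mathcal O(a-r)\oplus\mathcal O(b).$$
*The threshold is optimal: for every $r$ there is an example with $B$ smooth, $E$ stable, and a line of gap $r$ transverse to $B$.*

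We now define the jumping schemes. Let $\delta\ge2$ with $\delta\equiv c_1(E)\pmod 2$, and let $E'$ be the twist of $E$ with $c_1(E')=\delta-4$. Then $H^1(E'|_l)\ne0$ exactly when $\operatorname{gap}(l)\ge\delta$. Let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of the incidence variety to $\mathbb P^2$ and $\mathbb P^{2\vee}$. The scheme $Z_\delta(E)\subset\mathbb P^{2\vee}$ of lines of gap at least $\delta$ is defined by the ideal
$$\mathcal I_\delta=\operatorname{Fitt}_0\big(R^1\mathrm{pr}_{2*}\mathrm{pr}_1^*E'\big).$$
For $\delta=2$ or $3$ this is the usual scheme of jumping lines.

Two families of ideals will occur. For a polynomial $F(z)$ of degree at most $2r$ with $F(0)=1$, write $\sqrt F=1+\sum_{i\ge1}\gamma_iz^i$. Define
$$\operatorname{Han}_k(F)=\text{the ideal of } k\times k \text{ minors of }\ \big(\gamma_{r+i+j-1}\big)_{1\le i\le k,\ 1\le j\le k+r-1}.$$
For ring elements $t_1,\dots,t_s$, define
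$$\operatorname{Mon}_k(t_1,\dots,t_s)=\Big(\prod_{j=1}^s t_j^{\kappa_j(\kappa_j+1)/2}\ :\ \kappa\in\mathbb Z_{\ge0}^s,\ |\kappa|=k\Big),$$
where $|\kappa|=\sum\kappa_j$.

Fix an $r$-tangent $l$, and let $\mathcal O$ be the local ring of $\mathbb P^{2\vee}$ at $l$. Choose $p,q\in\mathcal O^3$ spanning the universal line, with $f(p)$ and $f(q)$ units. Put
$$F(z)=f(p+zq)/f(p)\in\mathcal O[z].$$
If $l$ is ordinary, Weierstrass preparation at the $j$-th point of contact gives
$$F=\text{unit}\cdot\big((z-\zeta_j)^2-t_j\big),\qquad \zeta_j,t_j\in\widehat{\mathcal O}.\tag{1}$$
When $B$ is smooth at that point, $t_j=0$ is the corresponding branch of the dual curve.

**Theorem B (main theorem).** *Let $\delta>r$. The points of $Z_\delta(E)$ are exactly the $r$-tangents $l$ for which*
$$k=\tfrac12\big(m(l)-r-\delta\big)+1$$
*is positive. At such a point,*
$$\mathcal I_{\delta,l}=\operatorname{Han}_k(F).$$
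*If $l$ is ordinary, then*
$$\mathcal I_{\delta,l}\,\widehat{\mathcal O}=\operatorname{Mon}_k(t_1,\dots,t_r).$$
*For $2\le\delta\le r$, both formulas hold with $\subseteq$ in place of $=$, at every $r$-tangent (respectively ordinary $r$-tangent) with $k\ge1$.*

Thus, in the whole range covered by Vallès's theorem, the jumping scheme is determined by $B$ and the integers $m(l)$.

The last assertion gives information below that range. For example, suppose that $E$ is semistable with even $c_1$, and that $l$ is an ordinary $r$-tangent with $m(l)=r+2k$. Then the curve of jumping lines has multiplicity at least $\sum_{i\ge0}\max(k-ir,0)$ at $l$, since this is the least degree of a generator of $\operatorname{Mon}_k$.

**Corollary C.** *Let $B$ be any smooth quartic and let $c_1(E)$ be odd. The jumping lines of $E$ are exactly the bitangents with $m=m(l)\ge5$, hyperflex lines included. At such a line the jumping scheme has length*
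$$\frac{(m^2-1)(m^2-9)}{384}.$$

In §5 we use this to answer a question of Vallès about $E_3$. The monomial formula also holds beyond double covers.

**Theorem D.** *Let $\pi:X\to\mathbb P^N$ be finite and flat of degree $d$, and put $r=-c_1(\pi_*\mathcal O_X)$. Let $L$ be a line bundle such that $E=\pi_*L$ has $c_1(E)>r-2d$. Let $Z$ be the subscheme of the Grassmannian of lines defined by $\operatorname{Fitt}_0(R^1\mathrm{pr}_{2*}\mathrm{pr}_1^*E)$.*

1. *If $l\in Z$, then $\pi^{-1}(l)$ is not integral.*
2. *Suppose that $\pi^{-1}(l)$ is reduced, with two components $R,R'$ meeting at $s\ge1$ nodes. Suppose that $R\cong\mathbb P^1$ and $\deg L|_R=-k-1\le-2$. Then the completed ideal of $Z$ at $l$ is $\operatorname{Mon}_k(t_1,\dots,t_s)$, where $uv=t_j$ is the local equation, at the $j$-th node, of the family of preimages of lines.*

For $d=2$, the condition on $c_1$ is the condition $\delta>r$. Theorem 4.2 also allows $R$ to have positive genus.

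The proofs use two classical ideas. One is the link between Hankel determinants of $\sqrt F$ and divisors on $y^2=F$, familiar from Cayley's criterion for Poncelet polygons. The other is the expansion of sections along a degenerating neck $uv=t$, familiar from degenerations of theta functions.

## 2. Proof of Theorem A

**Lemma 2.1.** *If $M$ is a line bundle on an integral projective curve $C$ and $\chi(M)\ge p_a(C)$, then $H^1(M)=0$.*

*Proof.* Otherwise duality gives a nonzero map $M\to\omega_C$. It is injective with finite cokernel, so $\chi(M)\le\chi(\omega_C)=p_a(C)-1$. ∎

Let $C=\pi^{-1}(l)$. It has arithmetic genus $r-1$.

Suppose that $f|_l$ is not a square. Then $C$ is integral. Twist $L$ so that $E|_l=\mathcal O(\operatorname{gap}(l)-2)\oplus\mathcal O(-2)$. Then $H^1(L|_C)\neq0$ and $\chi(L|_C)=\operatorname{gap}(l)-2$. Lemma 2.1 gives $\operatorname{gap}(l)\le r$.

Suppose that $f|_l=h^2$. We allow $h=0$, in which case $R=R'=C_{\rm red}$ and $a=b$. If $R=\{y=h\}$, the ideal of $R$ is generated by $y-h$, whose annihilator is $(y+h)$. So every line bundle $M$ on $C$ fits in an exact sequence
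$$0\to M|_{R'}(-r)\to M\to M|_R\to0.\tag{2}$$
In particular we have
$$0\to\mathcal O(a-r)\to E|_l\to\mathcal O(b)\to0.$$
If $a-b\ge r-1$, this splits, because $H^1(\mathcal O(a-b-r))=0$. If $a-b\le r$, every line subbundle of $E|_l$ has degree at most $b$, so $\operatorname{gap}(l)\le r-(a-b)\le r$. The first two assertions follow.

For optimality, let $E$ be the direct image of $\mathcal O(r+1,0)$ under the double cover $\mathbb P^1\times\mathbb P^1\to\mathbb P^2$. Fix a tangent $l$ to the branch conic. By what we have proved, $E|_l=\mathcal O(r)\oplus\mathcal O$, so $c_1(E)=r$. The Künneth formula gives
$$H^0(E(-1))=H^1(E(-1))=H^2(E(-2))=0.$$
Hence $E$ is stable and $0$-regular, and in particular globally generated.

A general section of the rank three bundle $S^2E$ therefore vanishes nowhere. It defines a divisor $X\subset\mathbb P(E)$ which is a double cover of $\mathbb P^2$, with $\pi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-r)$ and $\pi_*\mathcal O_X(1)=E$. (This is Schwarzenberger's construction; see the proof of [V, Lemme 3.1].) By Bertini's theorem, $X$ and $\pi^{-1}(l)$ are smooth. So the branch curve is smooth of degree $2r$ and transverse to $l$, while $\operatorname{gap}(l)=r$. ∎

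## 3. The Hankel equations

In this section and the next, $(A,\mathfrak m)$ is an Artinian local $\mathbb C$-algebra with residue field $\mathbb C$, and $\mathcal C$ is a flat projective curve over $A$ with closed fibre $C$. For a line bundle $M$ on $\mathcal C$, write
$$\chi(M)=\chi(M|_C),\qquad I(M)=\operatorname{Fitt}_0H^1(\mathcal C,M)\subseteq A.$$
We use the following standard facts.

- If $H^1(M|_C)=0$, then $H^1(M)=0$, and $H^0(M)$ is free with reduction $H^0(M|_C)$.
- A smooth point of $C$ lifts to a section of $\mathcal C$, which is a Cartier divisor.
- A surjection of modules $P\to P'$ gives $\operatorname{Fitt}_0P\subseteq\operatorname{Fitt}_0P'$.
- Fitting ideals, and $R^1$ for families of curves, commute with base change.

By the last fact and Krull's intersection theorem, our statements about ideals can be checked on Artinian quotients of the local ring of the base.

Let $F\in A[z]$ have degree at most $2r$, with $F(0)=1$. Let $\mathcal C_F\to\mathbb P^1_A$ be the double cover $y^2=F$ with algebra $\mathcal O\oplus\mathcal O(-r)$. The next lemma explains why the answer in Theorem B depends so little on $L$.

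**Lemma 3.1 (comparison).** *Suppose that $F$ is a square modulo $\mathfrak m$, so that $C=R\cup R'$. Let $k\ge1$, and let $L_1,L_2$ be line bundles on $\mathcal C_F$, both of degree $-k-1$ on $R$. If $\chi(L_1)\ge0$ and $\chi(L_2)\ge r-1$, then $I(L_1)\subseteq I(L_2)$.*

*Proof.* Put $n_i=\chi(L_i)$. By (2), $L_i$ has degree $k+n_i+r-1$ on $R'$.

Let $D$ be a sum of $k$ sections through points of $R\setminus R'$. For $L_1(D)$, sequence (2) reads
$$0\to\mathcal O_{R'}(k+n_1-1)\to L_1(D)|_C\to\mathcal O_R(-1)\to0.$$
So $H^1(L_1(D))=0$, and $W=H^0(L_1(D))$ is free with reduction $H^0(\mathcal O_{R'}(k+n_1-1))$. We obtain a presentation
$$W\xrightarrow{\ \rho\ }H^0(L_1(D)|_D)\cong A^k\longrightarrow H^1(L_1)\to0.$$

Choose sections $\tau_1,\dots,\tau_{k+n_1}$ through distinct points of $R'\setminus R$. Evaluation at these sections is an isomorphism $W\cong A^{k+n_1}$, by Lagrange interpolation modulo $\mathfrak m$. Write $\rho$ as a matrix in the resulting basis. Then $I(L_1)$ is generated by the minors $\det\rho_J$, where $J$ runs over the sets of $k$ columns.

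Fix $J$ and put $N_J=L_1(-\sum_{i\notin J}\tau_i)$. Surjectivity of evaluation gives $H^1(N_J(D))=0$. Moreover $H^0(N_J(D))$ is spanned by the basis vectors indexed by $J$. Hence $\rho_J$ presents $H^1(N_J)$, and
$$I(N_J)=(\det\rho_J).$$

The bundle $M=L_2\otimes N_J^{-1}$ has degree $0$ on $R$ and degree $n_2$ on $R'$. Sequence (2) becomes
$$0\to\mathcal O_{R'}(n_2-r)\to M|_C\to\mathcal O_R\to0.$$
Since $n_2-r\ge-1$, we have $H^1(M|_C)=0$, and the section $1$ of $\mathcal O_R$ lifts first to $C$ and then to $\mathcal C_F$. The lift vanishes nowhere on $R$. As $R$ meets $R'$, it does not vanish identically on $R'$.

It therefore defines a map $N_J\to L_2$ which is an isomorphism outside a finite set. So $H^1(N_J)\to H^1(L_2)$ is surjective, and $\det\rho_J\in I(L_2)$. ∎

It now suffices to compute one example. Let $\sigma$ be the section $(z,y)=(0,1)$ of $\mathcal C_F$. For $k\ge1$, put $n=k+2r-2$ and
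$$\Lambda_k=\mathcal O(n)\big(-(n+k+1)\sigma\big),$$
where $\mathcal O(n)$ is pulled back from $\mathbb P^1_A$.

**Lemma 3.2.** *For every $F$, we have $\chi(\Lambda_k)=r-1$ and $I(\Lambda_k)=\operatorname{Han}_k(F)$.*

*Proof.* The bundle $\Lambda_k$ has degree $2r-3$ on a curve of arithmetic genus $r-1$, which gives its Euler characteristic.

We have $H^1(\mathcal C_F,\mathcal O(n))=0$. The sections of $\mathcal O(n)$ are the expressions $P(z)+Q(z)y$ with $\deg P\le n$ and $\deg Q\le n-r$. Along $\sigma$, the function $z$ is a local coordinate and $y=\sqrt F$. So $H^1(\Lambda_k)$ is the cokernel of
$$(P,Q)\longmapsto P+Q\sqrt F\in A[z]/(z^{n+k+1}).$$
Dividing by the polynomials $P$ leaves the free module with basis $z^{n+i}$, $1\le i\le k$. The polynomials $Q$ have basis $z^{n-r+1-j}$, $1\le j\le k+r-1$. The coefficient of $z^{n+i}$ in $z^{n-r+1-j}\sqrt F$ is $\gamma_{r+i+j-1}$. ∎

**Proof of Theorem B, except for the monomial formula.** The description of the support follows from Theorem A.

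Let $\delta\ge2$, and let $l$ be an $r$-tangent with $k\ge1$. Twist $L$ so that $c_1(E)=\delta-4$; this does not change $m(l)$. From $a+b-r=\delta-4$ and $a-b=m(l)$ we get
$$b=-k-1,\qquad \chi(L|_{\pi^{-1}(l)})=\delta-2.$$

Let $A$ be the quotient of $\mathcal O$ by a power of its maximal ideal. Over $A$, the family of preimages of lines is $y^2=f(p)F(z)$. Dividing $y$ by a square root of the unit $f(p)$ identifies this family with $\mathcal C_F$. Choose the sign so that $\sigma$ passes through $R$. Then $\Lambda_k$ also has degree $-k-1$ on $R$.

Lemmas 3.1 and 3.2 give
$$\mathcal I_{\delta,l}A=I(L)\subseteq I(\Lambda_k)=\operatorname{Han}_k(F)A.$$
If $\delta>r$, then $\chi(L)\ge r-1$. Lemma 3.1 with the two bundles exchanged then gives the reverse inclusion. ∎

## 4. The monomial equations

For $\kappa\in\mathbb Z_{\ge0}^s$, put $[\kappa]=\{(j,i):1\le j\le s,\ 1\le i\le\kappa_j\}$. Wedge products indexed by sets of pairs are taken in lexicographic order.

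**Lemma 4.1.** *Let $k\ge0$ and $s\ge1$. Let $\beta_{j,i}$ $(1\le j\le s,\ i\ge1)$ be vectors in a vector space $V$. Suppose that $(\beta_{j,i})_{(j,i)\in[\kappa]}$ is linearly independent whenever $|\kappa|\le k+s-1$. Then the vectors*
$$\beta_{[\kappa]}=\bigwedge_{(j,i)\in[\kappa]}\beta_{j,i}\in{\textstyle\bigwedge^k}V,\qquad|\kappa|=k,$$
*are linearly independent.*

*Proof.* We use induction on $k+s$. If $k=0$ or $s=1$, there is only one vector, and it is nonzero.

Otherwise, suppose that $\sum c_\kappa\beta_{[\kappa]}=0$, and put $\overline V=V/\langle\beta_{s,1}\rangle$. In $\bigwedge^k\overline V$, only the terms with $\kappa_s=0$ survive. The images of the first $s-1$ sequences satisfy the hypothesis for $(k,s-1)$. Hence $c_\kappa=0$ whenever $\kappa_s=0$.

The remaining relation has the form $\beta_{s,1}\wedge\omega=0$, so $\omega$ maps to zero in $\bigwedge^{k-1}\overline V$. The images of the $s$ sequences, with $\beta_{s,1}$ deleted from the last one, satisfy the hypothesis for $(k-1,s)$. So the remaining coefficients vanish too. ∎

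Now suppose that the closed fibre $C$ is reduced, with two components $R,R'$ meeting at nodes $p_1,\dots,p_s$, where $s\ge1$. The versal deformation of a node is $uv=t$, so
$$\widehat{\mathcal O}_{\mathcal C,p_j}\cong A[[u_j,v_j]]/(u_jv_j-t_j),\qquad t_j\in\mathfrak m.$$
We take $u_j$ to restrict to a coordinate on $R$, and $v_j$ to a coordinate on $R'$.

**Theorem 4.2.** *Let $L$ be a line bundle on $\mathcal C$ with $\chi(L)\ge p_a(C)$ and $k:=-\chi(L|_R)\ge1$. Suppose that*
$$H^0\big(R,\ L|_R(\textstyle\sum\kappa_jp_j)\big)=0\quad\text{for all }\kappa\in\mathbb Z^s_{\ge0}\text{ with }|\kappa|=k.\tag{$*$}$$
*Then $I(L)=\operatorname{Mon}_k(t_1,\dots,t_s)$.*

Condition $(*)$ is automatic when $R\cong\mathbb P^1$, because the bundles in it then have degree $-1$.

*Proof.* Put $P=p_1+\dots+p_s$ and $\mathfrak a=\operatorname{Mon}_k(t_1,\dots,t_s)$.

**Step 1: a presentation.** By $(*)$, we have $H^0(L|_R)=0$, so $\operatorname{Hom}(L|_R,\omega_R)$ has dimension $k$. Choose $k$ general smooth points of $R\setminus P$, with sum $D_0$. No nonzero element of this space vanishes on $D_0$. So $H^1(L|_R(D_0))=0$, and since $\chi(L|_R(D_0))=0$, we get
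$$H^0(L|_R(D_0))=H^1(L|_R(D_0))=0.\tag{3}$$

We have $p_a(C)=p_a(R)+p_a(R')+s-1$. Therefore
$$\chi(L|_{R'}(-P))=\chi(L)+k\ge p_a(R')+k+s-1.$$
By Lemma 2.1,
$$H^1\big(L|_{R'}(-P-\textstyle\sum\kappa_jp_j)\big)=0\qquad\text{for }|\kappa|\le k+s-1.\tag{4}$$

Lift $D_0$ to a sum of sections $D$. Consider the exact sequence
$$0\to L|_{R'}(-P)\to L(D)|_C\to L|_R(D_0)\to0.$$
By (3) and (4), $H^1(L(D))=0$, and $W=H^0(L(D))$ is free with
$$W/\mathfrak mW=H^0(L|_{R'}(-P)).$$
Thus $H^1(L)$ is the cokernel of the restriction map
$$\rho:W\to T:=H^0(L(D)|_D)\cong A^k.$$

**Step 2: expansion of $\rho$.** Let $U\subset\mathcal C$ be the open subscheme with underlying set $R\setminus P$. It is affine, because its reduction is. Hence $G=H^0(U,L(D))$ is flat over $A$, with reduction $H^0(R\setminus P,L|_R(D_0))$.

Trivialize $L$ near each $p_j$. Since $t_j$ is nilpotent, inverting $u_j$ in the completed local ring gives $A((u_j))$, with $v_j=t_j/u_j$. Taking principal parts defines a map
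$$\operatorname{pp}:G\to\bigoplus_jA((u_j))/A[[u_j]].$$
Modulo $\mathfrak m$, its kernel and cokernel are the two groups in (3). The target is free and $\mathfrak m$ is nilpotent, so $\operatorname{pp}$ is an isomorphism. For $i\ge1$, define
$$\xi_{j,i}=\operatorname{pp}^{-1}(u_j^{-i})\big|_D\in T.$$

Each $w\in W$ has a unique expansion at $p_j$ of the form
$$w=\alpha(u_j)+\sum_{i\ge1}\beta_{j,i}(w)\,v_j^i,\qquad\alpha\in A[[u_j]].$$
This defines linear forms $\beta_{j,i}\in W^\vee$. Substituting $v_j=t_j/u_j$ gives
$$\operatorname{pp}(w|_U)=\sum_{j,i}\beta_{j,i}(w)\,t_j^i\,u_j^{-i},$$
which is a finite sum. Hence $\rho=\sum_{j,i}t_j^i\,\beta_{j,i}\otimes\xi_{j,i}$. By the Cauchy–Binet formula,
$${\textstyle\bigwedge^k}\rho=\sum_{|J|=k}t^J\,\beta_J\otimes\xi_J,\qquad t^J=\prod_{(j,i)\in J}t_j^i.\tag{5}$$
Here $J$ runs over the sets of $k$ pairs $(j,i)$, and $\beta_J,\xi_J$ are the corresponding wedge products. The ideal $I(L)$ is generated by the coordinates of (5) in any basis of $\bigwedge^kW^\vee\otimes\bigwedge^kT$.

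The monomials $t^{[\kappa]}$ with $|\kappa|=k$ are the generators of $\mathfrak a$. If $J$ has $\kappa_j$ elements with first index $j$, then $t^J$ is a multiple of $t^{[\kappa]}$. Moreover $t^J\in\mathfrak m\mathfrak a$ unless $J=[\kappa]$. In particular, $I(L)\subseteq\mathfrak a$.

**Step 3: every generator occurs.** Let $|\kappa|=k$. A nontrivial relation modulo $\mathfrak m$ among the $\xi_{j,i}$ with $(j,i)\in[\kappa]$ would give a nonzero section of $L|_R(D_0+\sum\kappa_jp_j)$ vanishing on $D_0$. This contradicts $(*)$. So $\xi_{[\kappa]}$ generates $\bigwedge^kT$.

Modulo $\mathfrak m$, the forms $\beta_{j,i}$ are the successive Taylor coefficients at $p_j$ of sections of $L|_{R'}(-P)$. By (4), they satisfy the hypothesis of Lemma 4.1. Hence the elements $\beta_{[\kappa]}\otimes\xi_{[\kappa]}$ with $|\kappa|=k$ are part of a basis of $\bigwedge^kW^\vee\otimes\bigwedge^kT$.

In such a basis, the coordinate of (5) indexed by $\kappa$ is congruent to $t^{[\kappa]}$ modulo $\mathfrak m\mathfrak a$. Thus $\mathfrak a=I(L)+\mathfrak m\mathfrak a$, and Nakayama's lemma gives $I(L)=\mathfrak a$. ∎

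**Corollary 4.3.** *Let $F$ be a polynomial of degree at most $2r$ with $F(0)=1$, over a complete Noetherian local $\mathbb C$-algebra with residue field $\mathbb C$. Suppose that its reduction has $r$ distinct double roots, and define $t_j$ as in (1). Then $\operatorname{Han}_k(F)=\operatorname{Mon}_k(t_1,\dots,t_r)$.*

*Proof.* We may assume that the ring is Artinian. After dividing $y$ by a square root of the unit in (1), the equation of $\mathcal C_F$ at the $j$-th node is
$$(z-\zeta_j+y)(z-\zeta_j-y)=t_j.$$
The bundle $\Lambda_k$ has degree $-k-1$ on the component through $\sigma$, and $\chi(\Lambda_k)=r-1=p_a(C)$. Apply Theorem 4.2 and Lemma 3.2. ∎

Together with §3, this completes the proof of Theorem B.

**Proof of Theorem D.** For $C=\pi^{-1}(l)$ we have $\chi(\mathcal O_C)=d-r$. Hence
$$\chi(L|_C)=c_1(E)+d\ge r-d+1=p_a(C).$$
Part 1 follows from Lemma 2.1. Part 2 follows from Theorem 4.2, applied over the Artinian quotients of the local ring of the Grassmannian at $l$. ∎

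## 5. Quartics

**Proof of Corollary C.** Here $r=2$, $\delta=3$ and $k=(m-3)/2$. The support is given by Theorem B. We must show that the length is $\binom{k+3}4$, which equals $(m^2-1)(m^2-9)/384$.

In $\mathbb C[[t_1,t_2]]$, counting the monomials outside $\operatorname{Mon}_k(t_1,t_2)$ gives the colength
$$\sum_{i=0}^{k-1}(i+1)\binom{k-i+1}2=\binom{k+3}4.\tag{6}$$
To include hyperflexes, we pass to the universal quartic polynomial.

Let $S\cong\mathbb A^4$ be the space of polynomials $F$ of degree at most $4$ with $F(0)=1$. The functions $\gamma_1,\dots,\gamma_4$ are coordinates on $S$. The squares form the plane $Q=\{\gamma_3=\gamma_4=0\}$, whose ideal is $\operatorname{Han}_1$.

Let $Y\subset S$ be defined by $\operatorname{Han}_k$. On $Q$ the Hankel matrix is zero. Off $Q$ the curve $y^2=F$ is integral, so the matrix has rank $k$ by Lemmas 2.1 and 3.2. Hence $Y_{\rm red}=Q$. Since $Y$ has codimension two and is defined by the maximal minors of a $k\times(k+1)$ matrix, it is Cohen–Macaulay by the Hilbert–Burch theorem.

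Let $\mu$ be the length of $Y$ at the generic point of $Q$. Let $x\in Q$, and let $g_1,g_2\in\widehat{\mathcal O}_{S,x}$ restrict to a regular system of parameters on $Q$. The Cohen–Macaulay property and the associativity formula for multiplicities give
$$\operatorname{length}\widehat{\mathcal O}_{Y,x}/(g_1,g_2)=\mu.\tag{7}$$

First take $x$ with two distinct double roots, and $g_i=\gamma_i-\gamma_i(x)$. Corollary 4.3 for $k=1$ shows that $(t_1,t_2)=(\gamma_3,\gamma_4)$. So $g_1,g_2,t_1,t_2$ are formal coordinates at $x$. Corollary 4.3 and (6) now give $\mu=\binom{k+3}4$.

Next let $l=\{w=0\}$ be any bitangent, with $f|_l=h^2$. We claim that $\gamma_3,\gamma_4$ generate the maximal ideal of $\mathcal O$. A nonzero tangent vector to $\mathbb P^{2\vee}$ at $l$ is a line $w=\varepsilon\lambda$, where $\varepsilon^2=0$ and $\lambda$ is a nonzero linear form on $l$. On this line $f$ restricts to
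$$h^2+\varepsilon\lambda g,\qquad g=(\partial f/\partial w)|_l.$$
If $\gamma_3$ and $\gamma_4$ vanished on the tangent vector, this form would be a square, so $h$ would divide $\lambda g$. As $B$ is smooth, $g$ is coprime to $h$. Then $h$ would divide $\lambda$, which is impossible since $\deg h=2$. This proves the claim.

Let $x\in Q$ be the point defined by $l$. By the claim, the map $\widehat{\mathcal O}_{S,x}\to\widehat{\mathcal O}$ is surjective. Its kernel is generated by two elements $g_i=\gamma_i-\psi_i(\gamma_3,\gamma_4)$, $i=1,2$, with $\psi_i$ power series. By Theorem B and (7), the jumping scheme has length $\mu$ at $l$. ∎

### Vallès's bundles $E_n$

Write $X$ as the blow-up of a plane at seven points $x_1,\dots,x_7$. For $n\ge1$, let $E_n$ be the direct image under $\pi$ of the pull-back of $\mathcal O(n)$ from that plane. The 28 bitangents are of two kinds.

- Over each of seven bitangents $l_i$ lie the exceptional curve at $x_i$ and the cubic through all seven points that is singular at $x_i$. So $m(l_i)=3n$.
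- Over each of the other 21 bitangents $l_{ij}$ lie the line $x_ix_j$ and the conic through the other five points. So $m(l_{ij})=n$.

In [V, §4.2], Vallès observes that the jumping scheme of $E_3$ has length 105. He asks whether it is supported on the seven lines $l_i$ or on all 28 bitangents. By Corollary C, **it is supported on the seven lines $l_i$, with length 15 at each.** When $l_i$ is ordinary, Theorem B gives its ideal there as
$$(t_1^6,\ t_1^3t_2,\ t_1t_2^3,\ t_2^6).$$

These bundles also give an independent check on the formula. For odd $n$, the twist of $E_n$ with $c_1=-1$ has $c_2=(7n^2-3)/4$. A finite jumping scheme of a stable bundle with $c_1=-1$ has length $\binom{c_2}2$, as recalled in [V, §2]. Our local lengths add up to
$$7\,\frac{(9n^2-1)(9n^2-9)}{384}+21\,\frac{(n^2-1)(n^2-9)}{384}=\frac{(7n^2-3)(7n^2-7)}{32}=\binom{c_2}2.$$

## References

[F] D. Ferrand, *Note on double coverings and binary quadratic forms*, arXiv:0906.4084.

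[O] G. Ottaviani, *Alcune proprietà dei 2-fibrati su $\mathbb P^2$*, Boll. Un. Mat. Ital. (1984). Quoted as in [V].

[S] R. L. E. Schwarzenberger, *Vector bundles on the projective plane*, Proc. London Math. Soc. (3) 11 (1961), 623–640.

[Sh] T. Shirane, *Double covers and vector bundles of rank two*, arXiv:2010.09243.

[V] J. Vallès, *Fibrés vectoriels de rang deux sur $\mathbb P^2$ provenant d'un revêtement double*, Ann. Inst. Fourier 59 (2009), 1897–1916. Statements and numbering refer to arXiv:0806.3355.
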